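\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Cusp formation and symmetry breaking]{Cusp formation and symmetry breaking for the C\'ordoba--C\'ordoba--Fontelos equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An even self-similar cusp is commonly regarded as the stable singularity of the C\'ordoba--C\'ordoba--Fontelos equation. We construct a cusp profile that is stable among even solutions, and prove that without symmetry it has exactly one unstable mode. Near the profile, cusps form from a Lipschitz hypersurface of data which contains all even data, and their exponent lies strictly between $1/2$ and $3/5$. The set of all smooth data that blow up with this profile is meagre. The proofs use no computer assistance.
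\end{abstract}

\maketitle

\section{Introduction}

The transport equation
\begin{equation}\label{CCF}
\te_t+u\te_y=0,\qquad u=-H\te,\qquad H\te(y)=\frac1\pi\,PV\!\!\int_\R\frac{\te(z)}{y-z}\,dz,
\end{equation}
known as the CCF equation after A.~C\'ordoba, D.~C\'ordoba and M.~Fontelos \cite{CCF}, is a one-dimensional model for the surface quasigeostrophic equation and for vortex sheets. Its solutions develop singularities in finite time \cite{CCF,Kis,SV}, and no symmetry is needed for this \cite{SV}.

In simulations, the maxima of $\te$ sharpen into cusps that resemble $-|y|^{1/2}$ \cite{CCF,SV}. V.~Hoang and M.~Radosz \cite{HR} posed the problem of proving that such cusps form, as they are expected to do for generic data. For even solutions of a model with a simplified velocity law, they showed that the singularity is a cusp or a needle. Y.~Li and W.~Zhang \cite{LZ} recently excluded the needle in that model and found the exponent of the cusp.

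For \eqref{CCF} itself, Castro, Enciso and Fern\'andez proved that the solution with datum $(1+y^2)^{-1}$ stays bounded in $C^{2/5}$ up to its singular time (see the account in \cite{LZ}). Computations \cite{EF,LSS,Wang} single out an even self-similar profile with cusp exponent about $0.54$. It is called the stable profile, to distinguish it from profiles that have even unstable modes. The equation for $\te_y$ is the case $a=-1$ of the generalized Constantin--Lax--Majda family. For this family, D.~Huang, X.~Qin, X.~Wang and D.~Wei \cite{HQWW} constructed symmetric profiles for all $a\le1$. Stability under symmetric perturbations was proved for small $|a|$ in \cite{CHH,EGM}, and D.~Huang and X.~Li \cite{HL} have recently studied asymptotically self-similar blowup near the profiles of \cite{HQWW}.

Whether this cusp is generic depends on perturbations that break the symmetry. The same question arises for the Euler equations, where the blowup proof of J.~Chen and T.~Hou \cite{CH} is set in a symmetry class. The unstable modes reported in \cite{Wang} are also those that respect the symmetry of the profile.

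In this paper we show that the symmetry is essential for \eqref{CCF}. We construct a profile $W$ that attracts all nearby even solutions, including compactly supported ones, and these solutions form a single power-law cusp. Our main result is that $W$ has exactly one unstable eigenvalue, with an odd eigenfunction. Formation of this cusp is therefore a phenomenon of codimension one. To the best of our knowledge, this instability has not been noticed before. We claim no priority for the existence of a smooth profile or for the statements about even solutions.

The rest of this section introduces the rescaled equation. Section \ref{sec:main} states the results, and Section \ref{sec:proofs} contains the proofs.

\subsection{Derivation of the rescaled equation.}
We use the standard local theory, which follows from \cite{Kato} and the usual energy estimates. For each integer $N\ge3$, equation \eqref{CCF} is locally well-posed in $H^N(\R)$ in both time directions, with continuous dependence on the data. The solution continues as long as $\int(\|\te_y\|_\infty+\|u_y\|_\infty)\,dt$ is finite. We write $T_s$ for its lifespan and $\Lambda=H\partial$.

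Let $y_0(t)$ be a particle trajectory that starts at a nondegenerate local maximum of $\te_0$, of height $\te_*$. Put
\begin{equation}\label{scaling}
\begin{gathered}
\te(y,t)=\te_*-b\,w(x,\tau),\qquad x=\frac{y-y_0(t)}{\ell},\\
\frac{d\tau}{dt}=\frac b\ell,\qquad b_\tau=-2b,\qquad \ell_\tau=-\big(1-\Lambda w(0,\tau)\big)\ell .
\end{gathered}
\end{equation}
The initial value of $\ell$ is free, and that of $b$ is chosen so that $w_{xx}(0,0)=2$. Then
\begin{equation}\label{resc}
w_\tau+(x+U[w])w_x=2w,\qquad U[w]=\int_0^x\big(\Lambda w-\Lambda w(0)\big)=x^2H(w/x^2),
\end{equation}
and the conditions $w=w_x=0$, $w_{xx}=2$ at $x=0$ persist. For an even steady state $W$ we write
\[
q=W/x^2,\qquad h=xHq,\qquad v=1+h,\qquad \om=W'.
\]
The steady equation is
\begin{equation}\label{prof}
xvW'=2W,\qquad\text{or equivalently}\qquad xvq'=-2hq .
\end{equation}
Substituting $w=W+x^2g$ in \eqref{resc} and linearizing gives $g_\tau=Lg$, where
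\begin{equation}\label{L}
Lg=-xvg'-2hg-\om Hg .
\end{equation}
The changes of position, scale and blowup time have been absorbed in \eqref{scaling}.

\section{Main results}\label{sec:main}

We call a solution $W$ of \eqref{prof} a \emph{Poisson profile} if
\begin{equation}\label{poisson}
q(x)=\int\frac{dP(\si)}{1+\si^2x^2}
\end{equation}
for a probability measure $P$ on $(0,\infty)$ with finite moments of all positive orders. Such a $W$ is smooth. The function $W'/x$ is decreasing and convex in $x^2$, as it is for the profiles of \cite{HQWW}.

\begin{theorem}\label{thm:profile}
Poisson profiles exist. Each of them satisfies $W(x)\sim C_W|x|^\nu$ as $|x|\to\infty$, with $C_W>0$ and $1/2<\nu<3/5$.
\end{theorem}

From now on $W$ is any Poisson profile. Let $\cH=L^2(\R,dx/(x\om))$, with norm $\|\cdot\|$ and inner product $\la\cdot,\cdot\ra$. The domain of $L$ is $\{g\in\cH:xg'\in\cH\}$.

\begin{theorem}\label{thm:spec}
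The spectrum of $L$ in $\{\Re\mu\ge0\}$ consists of one algebraically simple eigenvalue $\mu_*\in(0,7/8)$. Its eigenfunction is odd. On the complementary spectral subspace, $e^{\tau L}$ decays exponentially.
\end{theorem}

For the nonlinear statements we use
\[
\|f\|_X=\|f'\|_{L^4}+\|f'''\|_{L^2},\qquad X=\{f:\|f\|_X<\infty,\ f(0)=f'(0)=f''(0)=0\}.
\]
We say that $\te$ \emph{blows up with profile $W$} if there are a trajectory $y_0(t)$ as above and positive functions $\tilde b(t),\tilde\ell(t)$ such that
\begin{equation}\label{conv}
\tilde w(x,t)=\frac{\te_*-\te(y_0(t)+\tilde\ell(t)x,t)}{\tilde b(t)}\quad\text{satisfies}\quad\lim_{t\to T_s}\|\tilde w-W\|_X=0 .
\end{equation}
No rates are prescribed. We call $f\in X$ \emph{admissible} if $\te_*-W-f\in H^3(\R)$ for some constant $\te_*$.

\begin{theorem}\label{thm:cusp}
There are $r_0,\eps_*>0$, an odd function $f_\sharp\in C_c^\infty(\R\setminus\{0\})$, and a bounded linear functional $\xi$ on $X$ that vanishes on even functions and has $\xi(f_\sharp)=1$, with the following property. For each admissible $f_0$ with $\xi(f_0)=0$ and $\|f_0\|_X\le r_0$ there is a number $a_*(f_0)\in(-r_0,r_0)$, Lipschitz in $f_0$ and zero for even $f_0$, such that the solutions of \eqref{CCF} with
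\[
\te_0=\te_*-(W+f_0+af_\sharp),\qquad |a|\le r_0,
\]
rescaled with $y_0=0$ and $b=\ell=1$ at $t=0$, behave as follows.

\emph{(i)} If $a=a_*(f_0)$, then $T_s<\infty$ and $\te$ blows up with profile $W$. As $t\to T_s$, the point $y_0(t)$ tends to some $y_*$, and $\te(\cdot,t)$ converges uniformly to a function with
\begin{equation}\label{cusp}
\te(y,T_s)=\te_*-C_*|y-y_*|^\nu(1+o(1))\qquad(y\to y_*),\qquad C_*>0 .
\end{equation}
Away from $y_*$ this function is $C^1$, and it is $C^\infty$ there if $\te_0\in H^\infty$.

\emph{(ii)} If $a\ne a_*(f_0)$, then at some time before $T_s$ the odd part of $w$ has $X$-norm at least $\eps_*$.
\end{theorem}

For example, let $\chi$ be a standard even cutoff and $W+f_0=\int_0^x\chi(z/R)\,\om(z)\,dz$. Then $\|f_0\|_X\to0$ as $R\to\infty$, by \eqref{decay} below. For $a=0$ the datum $\te_0$ is smooth, even, nonnegative, compactly supported and nonincreasing in $|y|$, so it belongs to the class considered in \cite{HR}. Up to translation and multiplication by a constant, Theorem \ref{thm:cusp} covers a full $H^3$ neighborhood of it. All even data in this neighborhood form a cusp at the first singular time, and its exponent is not $1/2$.

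The last result makes no assumption of closeness to $W$.

\begin{theorem}\label{thm:meagre}
For every $N\in\{3,4,\dots,\infty\}$, the set of $\te_0\in H^N(\R)$ whose solution blows up with profile $W$ is meagre in $H^N(\R)$.
\end{theorem}

The main step is Theorem \ref{thm:spec}. Since $W$ is not explicit, we rely on order properties. On odd functions, the equation $Lg=0$ can be written as $g=K_0g$ with a positive integral operator $K_0$. We show that $h'$ is a strict subsolution, so $K_0$ has an eigenvalue larger than one. A maximum principle shows that there is only one such eigenvalue. This forces the Fredholm determinant of $L$ to change sign on the positive axis. An energy identity then limits the number of unstable eigenvalues.

\section{Proofs}\label{sec:proofs}

\subsection{The profile.}
We write $\E$ for integration against $P$ or $P\otimes P$, and $M_j=\E\si^j$. For $q$ as in \eqref{poisson},
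\[
h=\E\frac{\si x^2}{1+\si^2x^2}.
\]
On $x>0$ this function increases from $0$ to $m:=M_{-1}$. As in \cite{HQWW}, existence comes from Schauder's theorem. We use the representation theorems for Stieltjes and complete Bernstein functions in \cite[Chapters 6 and 7]{SSV}.

\begin{lemma}\label{lem:exist}
A Poisson profile exists.
\end{lemma}

\begin{proof}
Consider the probability measures on $[0,\infty)$ with $M_2=1$, $M_4\le2$ and $M_{2n}\le C_n$ for $n\ge3$, where $C_n\ge1$ are chosen below. They form a nonempty, convex, weakly compact set on which all moments are continuous. Log-convexity of moments gives $M_1\ge2^{-1/2}$ and $M_3/M_1\le M_4/M_2\le 2$.

Put $\eta(s)=M_1^{-1}\E[\si s/(1+\si^2s)]$. The function $\eta/(1+\eta)$ preserves the upper half-plane, maps $(0,\infty)$ into $(0,1)$, and vanishes at $0$. It therefore equals $\int\si^2s(1+\si^2s)^{-1}d\varsigma(\si)$ for a nonzero measure $\varsigma$ on $(0,\infty)$ of mass at most $1$. Hence
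\[
\tilde q(s):=\exp\Big(-\int_0^s\frac{\eta(s')}{1+\eta(s')}\frac{ds'}{s'}\Big)=\exp\Big(-\int\log(1+\si^2s)\,d\varsigma\Big)
\]
has argument in $[-\pi,0]$ for $\Im s>0$. Also $\tilde q(0)=1$ and $\tilde q(\infty)=0$. So $\tilde q(s)=\int(1+\si^2s)^{-1}d\tilde P$ for a probability measure $\tilde P$ on $(0,\infty)$.

Expansion at $s=0$ gives $\tilde M_2=1$ and $\tilde M_4=1+M_3/(2M_1)\le2$. In general $\tilde M_{2n}$ is $M_{2n-1}/(nM_1)$ plus a polynomial in the ratios $M_{2j-1}/M_1$ with $j<n$. Since $M_{2n-1}\le C_n^{1-1/(2n)}$, we can choose the $C_n$ successively so that $P\mapsto\tilde P$ preserves our set. This map is weakly continuous, because $\tilde q(s)$ depends continuously on $P$. It thus has a fixed point, and then $q(x)=\tilde q(M_1^2x^2)$ solves \eqref{prof}.
\end{proof}

For any Poisson profile, set
\[
\phi=xq,\qquad c=\frac{1-h}{1+h},\qquad k=\frac{h'}{q},\qquad D=1+3h-2xh' .
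\]
Equation \eqref{prof} says that $x\phi'=c\phi$ and $\om=2\phi/v$. We also have $h'=H\phi'$.

\begin{lemma}\label{lem:ident}
We have $2<m\le4$, $M_2=M_1\ge3/4$ and $M_3\le2M_1^2$. Moreover,
\begin{equation}\label{ints}
\int_0^\infty\frac qv\,dx=\int_0^\infty\frac{hq}v\,dx=\frac{\pi m}4,
\end{equation}
and the probability measure $dQ=dP/(m\si)$ satisfies
\begin{equation}\label{mid}
\frac12-\frac1m=\iint\frac{\si\si'}{(\si+\si')^2}\,dQ(\si)\,dQ(\si').
\end{equation}
\end{lemma}

\begin{proof}
We have $\int_0^\infty q=\pi m/2$. If $m$ were infinite, then $xq'/q\to-2$ and $q$ would be integrable, a contradiction. So $m<\infty$, and $\phi$ vanishes at $0$ and at $\infty$. Integrating $\phi'=(1-h)q/v$ gives \eqref{ints}.

The formula $\int_0^\infty(1+\si^2x^2)^{-1}(1+\si'^2x^2)^{-1}dx=\frac\pi2(\si+\si')^{-1}$ and its derivative in $\si$ give
\[
\int_0^\infty hq=\frac{\pi m^2}4,\qquad\int_0^\infty\phi h'=\frac\pi2\,\E\frac1{(\si+\si')^2}.
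\]
Integrating $v\phi'=(1-h)q$ now yields \eqref{mid}, and hence $2<m\le4$.

Divide $xvq'+2hq=0$ by $x^2$ and integrate. The same formulas give
\[
M_1=1-\E\frac{\si\si'}{(\si+\si')^2}\ge\frac34 .
\]
Finally, expansion of \eqref{prof} at the origin gives $M_2=M_1$ and $M_4=\frac12M_3+M_1^2$. Since $M_3/M_1\le M_4/M_2$, we get $M_3\le M_4$, and so $M_3\le2M_1^2$.
\end{proof}

Continuing the profile equation to imaginary $x$ gives more information on $P$.

\begin{lemma}\label{lem:dens}
The measure $P$ has a density $p$, and $\si^{-2/3}p(\si)$ is nonincreasing. Furthermore, $m<3$.
\end{lemma}

\begin{proof}
For $z$ in the first quadrant, put
\[
Y(z)=z\,v(iz),\qquad B(z)=Y(z)-W(iz)=z+\E\frac{z^2}{1+\si z}.
\]
The function $B$ is holomorphic in $\Re z>0$, with $|B'|\le1+2m$. On the positive axis it is real and $1\le B'\le1+m\le5$. By analytic continuation, \eqref{prof} becomes
\begin{equation}\label{abel}
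YY'=(B'+2)Y-2B .
\end{equation}
Thus $|(Y^2)'|\le C(|Y|+|z|)$. On the imaginary axis $|Y|\le5|z|$, and integration along circular arcs gives $|Y|\le C|z|$ in the whole quadrant. So $Y^2$ is locally Lipschitz up to the positive axis, and $Y$ extends continuously to that axis. By Stieltjes inversion, $P$ has a continuous density, and
\[
Z(z):=-\Im Y(z)=\tfrac\pi2\,z\,p(1/z)\qquad(z>0).
\]

For $z>0$ let $R=|Y|^2/B$. This function is locally Lipschitz and $R(0+)=0$. Where $Y=Bre^{i\vartheta}\ne0$, equation \eqref{abel} holds on the axis and gives
\[
R'=4-8\cos^2\vartheta+2(B'+2)r\cos\vartheta-B'r^2\le4+\frac{(B'-2)^2}{B'}\cos^2\vartheta\le6 .
\]
Hence $R\le6z$. Where $Z>0$, equation \eqref{abel} also gives $Z'/Z=2/R\ge1/(3z)$. So $z^{-1/3}Z$ is nondecreasing, which is the first claim.

It follows that $Q$ is a mixture of dilates of the measure $\frac23\si^{-1/3}d\si$ on $(0,1)$. The kernel in \eqref{mid} equals $\int_0^\infty\si\si'e^{-(\si+\si')z}z\,dz$, so it is positive definite. It is also dilation invariant. By convexity,
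\[
\frac12-\frac1m\le\frac23\int_0^1\frac{z^{2/3}\,dz}{(1+z)^2}=\frac49\Big(\frac\pi{\sqrt3}-\log2\Big)-\frac13=0.1647\ldots<\frac16 .
\]
Therefore $m<3$.
\end{proof}

The next lemma contains the pointwise bounds needed for Theorem \ref{thm:spec}.

\begin{lemma}\label{lem:point}
The following hold on $x>0$.
\begin{enumerate}
\item[(a)] $k\le\frac{13}{14}\sqrt{1-c^2}$. Where $c\le0$, we also have $k\ge\frac12$.
\item[(b)] $D\ge\frac78$ and $D+\frac74\ge\frac9{4-h}$.
\item[(c)] $\pi\phi-1\le(\pi-1)\min(1,x^2)$.
\item[(d)] The function $j=\min\{(v^2)',-(v^2/x^2)'\}$ is nonnegative, and $\int_0^\infty j>\pi-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_n=x^{n+1}\E[\si^n(1+\si^2x^2)^{-2}]$ for $n\ge-1$. Then
\[
S_0+S_2=\phi,\quad S_0-S_2=c\phi,\quad 2S_1=xh',\quad S_1+S_3=h,\quad S_{-1}+S_1=m-h .
\]
By Lemma \ref{lem:dens}, $(1+\si^2x^2)^{-2}p(\si)$ is a positive superposition of the functions $\si^{2/3}\mathbf 1_{\si<\si_0}$. Hence $(n+\frac53)S_n$ is log-convex in $n$. In particular,
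\begin{equation}\label{logc}
S_1^2\le\tfrac{55}{64}S_0S_2,\qquad S_1^2\le\tfrac12S_{-1}S_3,\qquad S_2^2\le S_1S_3 .
\end{equation}

(a) The upper bound follows from the first inequality in \eqref{logc}. For the lower bound, note that $c$ decreases and stays above $-1/2$, because $m<3$. So $\log\phi$ is concave in $\log x$. Fix $x$ and let $c=c(x)\le0$. The odd function
\[
\Delta(y)=\phi(x)\operatorname{sgn}(y)|y/x|^c-\phi(y)
\]
is nonnegative for $y>0$ and vanishes at $y=x$. Therefore
\[
\Lambda\Delta(x)=-\frac1\pi\int_0^\infty\Delta(y)\Big(\frac1{(x-y)^2}-\frac1{(x+y)^2}\Big)dy\le0 .
\]
We have $\Lambda\phi=h'$, and $\Lambda(\operatorname{sgn}(y)|y|^c)=c\cot(\pi c/2)\,y^{c-1}$ for $y>0$. Thus $k\ge c\cot(\pi c/2)\ge1/2$.

(b) The second inequality in \eqref{logc} gives $2S_1^2\le(h-S_1)(3-h-S_1)$, that is,
\[
(h-\tfrac32)^2+(S_1+\tfrac32)^2\le\tfrac92 .
\]
On this disc, $S_1-\lambda h\le3\sqrt{(1+\lambda^2)/2}-\frac32(1+\lambda)$ for every $\lambda$. The choices $\lambda=\frac34,\frac12,0$ give $S_1\le\min\{\frac34h+\frac1{32},\frac12h+\frac18,\frac58\}$. Hence
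\[
D=1+3h-4S_1\ge\max\{\tfrac78,\ h+\tfrac12,\ 3h-\tfrac32\}.
\]
We use these three bounds for $h$ in $[0,\frac12]$, $[\frac12,1]$ and $[1,3]$ respectively. Since $9/(4-h)$ is convex, the second claim follows by checking the endpoints.

(c) Letting $x\to0$ in the first inequality of \eqref{logc} gives $M_1^2\le\frac{55}{64}M_2$. So $\frac34\le M_1\le\frac{55}{64}$. By Cauchy--Schwarz and Lemma \ref{lem:ident},
\[
(1+M_1)^2\le\frac h{x^2}\,\E\frac{(1+\si)^2(1+\si^2x^2)}\si\le\frac h{x^2}\big(5+M_1+(3M_1+2M_1^2)x^2\big).
\]
For $M_1$ in the stated range this implies
\begin{equation}\label{hlow}
h\ge\frac{10x^2}{19+12x^2}.
\end{equation}
For $x\le1$ we get $h/v\ge3x^2/(8+6x^2)$, and then $q\le(1+\frac34x^2)^{-1/2}$ by \eqref{prof}. Moreover,
\[
(1+2x^2)^2(1+\tfrac34x^2)\ge1+\tfrac{19}4x^2+7x^4\ge(\tfrac{19}4+2\sqrt7)x^2>\pi^2x^2 .
\]
So $\pi\phi\le1+2x^2$ for $x\le1$.

Next, $h\phi/v=S_2\le\sqrt{S_1S_3}\le h/2$, so $\phi\le v/2$. The maximum of $\phi$ is attained where $h=1$. Hence $\phi\le1$ everywhere, and (c) follows.

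(d) Let $e=xh'/v=k\phi/v$. Then $e<1$, so $j\ge0$. Put $F=v^2(1+x^{-2})$. With $z=x^{-2}$, \eqref{hlow} reads $v\ge(19z+22)/(19z+12)$. Since
\[
(19z+22)^2(1+z)-\tfrac{22}7(19z+12)^2\ge361z^3-114z+31>0\qquad(z\ge0),
\]
we have $F>22/7>\pi$.

The derivative $F'$ has the sign of $(1+x^2)e-1$, which is negative near $0$. At a zero of this expression,
\begin{equation}\label{cross}
x\frac d{dx}\log\big((1+x^2)e\big)=2-3e+\frac{xS_1'}{S_1}.
\end{equation}
We claim that \eqref{cross} is positive. By Cauchy--Schwarz,
\[
xS_1'=4\,\E\frac{\si x^2}{(1+\si^2x^2)^3}-2S_1\ge\frac{4S_1^2}h-2S_1 .
\]
So \eqref{cross} is at least $e(2/h-1)$, which settles the case $h<2$. If $h\ge2$, then $x\ge2h\ge4$ and $e=(1+x^2)^{-1}\le1/17$. The formula $S_1=\int_0^\infty z(1+z^2)^{-2}p(z/x)\,dz$ shows that $x^{2/3}S_1$ is nondecreasing. So \eqref{cross} is at least $\frac43-3e>0$.

Thus $F'<0$ on some interval $(0,x_0)$ and $F'>0$ on $(x_0,\infty)$, where $x_0=\infty$ is allowed. We have $j=(v^2)'$ on the first interval and $j=-(v^2/x^2)'$ on the second. Therefore $\int_0^\infty j=F(x_0)-1>\pi-1$.
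\end{proof}

\emph{Conclusion of the proof of Theorem \ref{thm:profile}.}
We have $q\,dx=dh/k$ and $\sqrt{1-c^2}=2\sqrt h/v$. So \eqref{ints} and Lemma \ref{lem:point}(a) give
\[
\frac{\pi m(m-1)}4=\int_0^\infty\frac{(m-h)q}v\,dx\ge\frac7{13}\int_0^m\frac{m-h}{\sqrt h}\,dh=\frac{28}{39}m^{3/2}.
\]
This forces $m>7/3$. Hence $\nu:=2/(1+m)$ lies in $(1/2,3/5)$.

Since $xW'/W=2/v\to\nu$, we have $q=O(x^{-4/3})$ and $m-h=\int_x^\infty kq=O(x^{-1/3})$. Thus $xW'/W-\nu$ is integrable against $dx/x$ at infinity, and $W\sim C_Wx^\nu$. \qed

\medskip
Each application of $x\partial_x$ to $(1+\si^2x^2)^{-1}$ produces a function bounded by a multiple of it. With $\la x\ra=(1+x^2)^{1/2}$, we therefore also have
\begin{equation}\label{decay}
|\partial^nW|\le C_n\la x\ra^{\nu-n},\qquad|\partial^n(m-h)|\le C_n\la x\ra^{\nu-1-n},\qquad\frac1{x\om}\simeq|x|^{-2}+|x|^{-\nu}.
\end{equation}

\subsection{An energy identity for the linearized operator.}
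Singularly weighted energy estimates are a standard tool for this family of equations \cite{CHH,EGM}. With our weight the nonlocal term can be evaluated exactly.

Write $L=L_1-\om H$, where $L_1=-xv\partial_x-2h$. The Hilbert transform is bounded on $L^2(|x|^{-\nu}dx)$, since $|x|^{-\nu}$ is an $A_2$ weight. By \eqref{decay},
\begin{equation}\label{Hbd}
\|\min(1,|x|)Hg\|\le C\|g\| .
\end{equation}
In particular $\om H$ is bounded on $\cH$. From $\om=2\phi/v$ we find $x\om(v/\om)'-4h=-D$. So $L_1+D/2$ generates a unitary group on $\cH$, given by transport along $xv\partial_x$. It follows that $L$ generates a group, and that $L^*$ has the same domain as $L$. This domain contains $\om$.

\begin{lemma}\label{lem:energy}
For $g$ in the domain of $L$,
\begin{equation}\label{energy}
2\Re\la Lg,g\ra=-\la Dg,g\ra+\frac1\pi|\la g,\om\ra|^2 .
\end{equation}
The spectrum of $L$ in $\{\Re\mu\ge0\}$ consists of eigenvalues of total algebraic multiplicity at most two. They satisfy $\Re\mu<7/8$ and have odd eigenfunctions. On the complementary spectral subspace, $e^{\tau L}$ decays exponentially.
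\end{lemma}

\begin{proof}
For real $g\in C_c^\infty(\R\setminus\{0\})$ we have $Hg=Hg(0)+xH(g/x)$. Antisymmetry of $H$ gives
\[
2\int\frac{gHg}x=Hg(0)\int\frac gx=-\frac1\pi\Big(\int\frac gx\Big)^2 .
\]
Since $\int g/x=\la g,\om\ra$, density and complexification give \eqref{energy}.

By \eqref{energy} and $D\ge7/8$, the operator $L-\frac1{2\pi}\la\cdot,\om\ra\om$ generates a semigroup of norm at most $e^{-7\tau/16}$. A compact perturbation does not change the essential growth bound. So the spectrum of $L$ in $\{\Re\mu\ge-1/4\}$ consists of finitely many eigenvalues of finite multiplicity, and the decay statement holds \cite[Sections IV.2 and V.3]{EN}. The operator $L$ preserves parity, and $\la g,\om\ra=0$ for even $g$. So even functions decay.

By Lemma \ref{lem:point}(b) and \eqref{ints},
\[
\frac1\pi\int_\R\frac{\om\,dx}{x(D+7/4)}\le\frac4{9\pi}\int_0^\infty\frac{(4-h)q}v\,dx=\frac m3<1 .
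\]
Cauchy--Schwarz in \eqref{energy} now gives $2\Re\la Lg,g\ra<\frac74\|g\|^2$ for $g\ne0$.

Suppose $L$ had a three-dimensional invariant subspace with all eigenvalues in $\{\Re\mu\ge0\}$. Choose an orthonormal basis $g_1,g_2,g_3$ of it with $g_2,g_3$ orthogonal to $\om$. Taking the trace, we obtain the contradiction
\[
0\le\sum_{i=1}^32\Re\la Lg_i,g_i\ra<\frac74-\frac78-\frac78=0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:spec}.}
In this subsection all perturbations $g$ are odd, and we identify them with their restrictions to $x>0$. For $\Re\mu>-7/16$, write
\[
\mu-L=(\mu-L_1)(1-K_\mu),\qquad K_\mu=-(\mu-L_1)^{-1}\om H .
\]
Solving the first-order equation, we find
\begin{equation}\label{K0}
K_0g=-2q\int_0^x\frac{Hg}{v^2}\,dy=2q\Big(\frac{I}{v^2}+\int_0^x\frac{2h'I}{v^3}\,dy\Big),
\end{equation}
where
\begin{equation}\label{I}
I(x)=-\int_0^xHg=\frac1\pi\int_0^\infty\log\frac{x+y}{|x-y|}\,g(y)\,dy .
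\end{equation}
The map $F\mapsto2q\int_0^xv^{-2}F$ is Hilbert--Schmidt from $L^2(x^{-\nu}dx)$ to $\cH$, because $\int_0^\infty qx^{\nu-1}dx<\infty$. So $K_0$ is Hilbert--Schmidt. By \eqref{K0} and \eqref{I}, its kernel is strictly positive.

Jentzsch's theorem \cite[Theorem V.6.6]{Sch} applies. The spectral radius $\rho$ of $K_0$ is an algebraically simple eigenvalue, and the adjoint has a strictly positive eigenfunction for $\rho$. In particular, no other eigenvalue has an eigenfunction of one sign.

\begin{lemma}\label{lem:sub}
We have $\rho>1$.
\end{lemma}

\begin{proof}
The function $h'=qk$ is positive and belongs to $\cH$. Since $-Hh'=\phi'$,
\[
K_0h'=q\Psi,\qquad\Psi=\int_0^x\frac{2\phi'}{v^2}\,dy .
\]
From $\phi'=cq$ and $c'=-2kq/v^2$ we get $d\Psi=-(c/k)\,dc$. Here $c$ decreases from $1$ and stays above $-1/2$. We apply Lemma \ref{lem:point}(a). Where $c\ge0$,
\[
\Psi\ge\frac{14}{13}\int_c^1\frac{z\,dz}{\sqrt{1-z^2}}=\frac{14}{13}\sqrt{1-c^2}\ge\Big(\frac{14}{13}\Big)^2k .
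\]
Where $-1/2<c<0$, the bound $k\ge1/2$ gives
\[
\Psi\ge\frac{14}{13}-c^2\ge1.01\cdot\frac{13}{14}\Big(1-\frac{c^2}2\Big)\ge1.01\,k .
\]
So $K_0h'\ge1.01\,h'$. Pairing with the positive adjoint eigenfunction gives $\rho\ge1.01$.
\end{proof}

The next proof is a version of Doeblin's minorization argument for Markov chains.

\begin{lemma}\label{lem:only}
The only eigenvalue of $K_0$ in $[1,\infty)$ is $\rho$.
\end{lemma}

\begin{proof}
Let $g=\beta K_0g$ with $g$ real and $0<\beta\le1$. It suffices to show that $g$ has one sign on $x>0$. Write $g=q\gamma$. Then $\gamma(0)=0$ and
\begin{equation}\label{gam}
v^2\gamma'=-2\beta Hg=2\beta I' .
\end{equation}
By bootstrapping, $\gamma$ is smooth on $(0,\infty)$.

We first show that nonzero extreme values of $\gamma$ are attained. Cauchy--Schwarz in \eqref{gam} gives $|\gamma|\le C\la x\ra^{4/5}$. Suppose $|\gamma|\le C\la x\ra^s$ with $0\le s\le4/5$. As $\nu<3/5$, we have $|g|\le Cx^{s-7/5}$, and \eqref{I} gives $|I|\le Cx^{s-2/5}$. Also $|\gamma(x)|\le2\sup_{[0,x]}|I|$ by \eqref{K0}. Using this with $s=\frac45,\frac25,0$ in turn, we see that $\gamma$ is bounded, $g\in L^2$, and $I(\infty)=0$. Integration of \eqref{gam} shows that $\gamma(\infty)$ exists and
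\[
(1+m)^2\gamma(\infty)=\int_0^\infty\gamma\,d(v^2).
\]
The measure $d(v^2)$ has mass $(1+m)^2-1$. So $\gamma(\infty)$ is neither a positive supremum nor a negative infimum of $\gamma$.

Now apply $H$ to \eqref{gam}. For $x>0$ this gives
\[
PV\!\!\int_0^\infty G_x(y)\gamma'(y)\,dy=\pi\beta\phi(x)\gamma(x),\qquad G_x(y)=\frac{x^2v(y)^2}{x^2-y^2}.
\]
If $\gamma'(x)=0$, we can integrate by parts. Since $G_x(0)=1$, we obtain
\begin{equation}\label{mp}
\int_0^\infty\big(\gamma(x)-\gamma(y)\big)G_x'(y)\,dy=\big(\pi\beta\phi(x)-1\big)\gamma(x).
\end{equation}
For $y<x$, $G_x$ is $v^2$ times an increasing factor larger than one, so $G_x'\ge(v^2)'$. For $y>x$, $-G_x$ is the decreasing function $x^2v^2/y^2$ times a decreasing factor larger than one, so $G_x'\ge-x^2(v^2/y^2)'$. In both cases $G_x'(y)\ge\min(1,x^2)\,j(y)$.

Suppose $\gamma$ has a maximum $\gamma_+>0$ and a minimum $-\gamma_-<0$ on $(0,\infty)$. Use \eqref{mp} at the two extremal points, together with Lemma \ref{lem:point}(c). The factor $\min(1,x^2)$ cancels, and
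\[
\int_0^\infty(\gamma_+-\gamma)\,j\le(\pi-1)\gamma_+,\qquad\int_0^\infty(\gamma+\gamma_-)\,j\le(\pi-1)\gamma_- .
\]
Adding these gives $\int_0^\infty j\le\pi-1$, contrary to Lemma \ref{lem:point}(d).
\end{proof}

\emph{Conclusion of the proof of Theorem \ref{thm:spec}.}
The identity $K_\mu=(1-\mu(\mu-L_1)^{-1})K_0$ shows that $K_\mu$ is a holomorphic family of Hilbert--Schmidt operators. It also shows that $K_\mu\to0$ in Hilbert--Schmidt norm as $\mu\to+\infty$. Consider the regularized determinant
\[
d(\mu)=\det\nolimits_2(1-K_\mu)=\prod_i(1-\rho_i)e^{\rho_i},
\]
where $\rho_i$ are the eigenvalues of $K_\mu$. It is holomorphic, is real for real $\mu$, and tends to $1$ as $\mu\to+\infty$. By the Weinstein--Aronszajn formula \cite{GLMZ}, its zeros are the eigenvalues of $L$ on odd functions, and their orders are the algebraic multiplicities.

At $\mu=0$ the nonreal $\rho_i$ occur in conjugate pairs. By Lemmas \ref{lem:sub} and \ref{lem:only}, exactly one real factor is negative and none is zero. So $d(0)<0$, and the total multiplicity of the positive eigenvalues of $L$ is odd. By Lemma \ref{lem:energy} it equals one. The same lemma leaves no room for a nonreal conjugate pair in $\{\Re\mu\ge0\}$, and $0$ is not an eigenvalue. The remaining assertions are contained in Lemma \ref{lem:energy}. \qed

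\subsection{Proof of Theorem \ref{thm:cusp}.}
\emph{Notation and a priori estimates.}
Let $g_*$ and $\psi_*$ be real eigenfunctions of $L$ and $L^*$ for $\mu_*$, with $\la g_*,\psi_*\ra=1$. Both are odd. Put $\Pi g=g-\la g,\psi_*\ra g_*$, and fix $\de\in(0,1/16]$ with $\|e^{\tau L}\Pi\|\le Ce^{-2\de\tau}$.

By Hardy's inequality and \eqref{decay}, the map $f\mapsto f/x^2$ is bounded from $X$ into the domain of $L$. Define $\xi(f)=\la f/x^2,\psi_*\ra$, and choose an odd $f_\sharp\in C_c^\infty(\R\setminus\{0\})$ with $\xi(f_\sharp)=1$.

If $w$ comes from an $H^3$ solution of \eqref{CCF}, then $f=w-W$ is continuous in $\tau$ with values in $X$. With $V=xv$ and $U=U[f]$, it solves
\begin{equation}\label{pert}
f_\tau+(V+U)f_x-2f+\om U=0 .
\end{equation}
Below, a solution of \eqref{pert} means such an $f$, or $f=0$. By interpolation, the following are bounded by $C\|f\|_X$: the $C^{1/2}$ norms of $f'$, $f''$, $Hf'$, $U/x$, $U'$ and $U''$, and the $L^4$ norms of $f''$ and $U''$. In particular $\|\te_y\|_\infty+\|u_y\|_\infty\le Cb/\ell$ while $\|f\|_X\le1$. So the solution continues in $\tau$ as long as $\|f\|_X\le1$.

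\begin{lemma}\label{lem:high}
As long as $\|f\|_X$ remains sufficiently small,
\[
\|f(\tau)\|_X\le e^{-\tau/8}\|f(0)\|_X+C\int_0^\tau e^{-(\tau-s)/8}\|f(s)/x^2\|\,ds .
\]
\end{lemma}

\begin{proof}
By approximation we may assume that $\te$ is smooth. Differentiating \eqref{pert} once gives
\[
\frac14\frac d{d\tau}\int f'^4=\int\Big(2-\frac34V'-\frac34U'\Big)f'^4-\int f'^3(\om U)' .
\]
Since $V'\ge v$ and $m>2$, we have $2-\frac34V'\le-\frac14+(m-h)$. Hence
\[
\frac d{d\tau}\|f'\|_4\le-\frac14\|f'\|_4+\|(m-h)f'\|_4+\|(\om U)'\|_4+C\|f\|_X^2 .
\]
Next differentiate \eqref{pert} three times and pair with $f'''$. We use $U'''=Hf'''$, the bound $2-\frac52V'\le-\frac12$, and $2\int f'''\om Hf'''=\int f'''[\om,H]f'''$. This gives
\begin{multline*}
\frac d{d\tau}\|f'''\|_2\le-\frac12\|f'''\|_2+\|[\om,H]f'''\|_2+C\|f\|_X^2\\
+\|3V''f''+V'''f'+3\om'U''+3\om''U'+\om'''U\|_2 .
\end{multline*}

Apart from the damping terms, every linear term in these two inequalities is the norm of a compact operator applied to $f\in X$. The commutator is compact on $L^2$ because $\om$ is continuous and vanishes at infinity. Each other term is a product of one of $f',f'',U/x,U',U''$ with a fixed function, which by \eqref{decay} lies in $L^4$ or $L^2$ as required. For these, compactness follows from Arzel\`a--Ascoli and dominated convergence.

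The space $X$ is reflexive, and $f\mapsto f/x^2$ is injective and bounded into $\cH$. By Ehrling's lemma, the compact terms together are at most $\frac1{16}\|f\|_X+C\|f/x^2\|$. Adding the two inequalities proves the claim.
\end{proof}

We estimate differences of solutions in $\cH$, where no derivative is lost.

\begin{lemma}\label{lem:diff}
Let $\eps>0$ be small, and let $f_1,f_2$ solve \eqref{pert} on $[0,\tau_1]$ with $\|f_i\|_X\le\eps$. Put
\[
g=(f_1-f_2)/x^2,\qquad\zeta=e^{\de\tau}\xi(f_1-f_2),\qquad\bar\zeta(\tau)=\max_{[0,\tau]}|\zeta| .
\]
Then, with $C$ independent of $\eps$ and $\tau_1$,
\begin{equation}\label{diff}
e^{\de\tau}\|g\|\le C(\|g(0)\|+\bar\zeta),\qquad|\zeta'-(\mu_*+\de)\zeta|\le C\eps(\|g(0)\|+\bar\zeta).
\end{equation}
If $f_2=0$, then also
\begin{equation}\label{Xbd}
e^{\de\tau}\|f_1\|_X\le C(\|f_1(0)\|_X+\bar\zeta).
\end{equation}
\end{lemma}

\begin{proof}
We have $g_\tau=Lg+\mathcal R$, where
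\[
\mathcal R=-U[f_1]g_x-\frac{2U[f_1]}xg-f_2'Hg .
\]
Here $|f_2'|\le C\eps\min(1,|x|)$, and $|x\om'|\le C|\om|$. By \eqref{Hbd} and integration by parts,
\begin{equation}\label{R}
|\la\mathcal R,g\ra|\le C\eps\|g\|^2,\qquad|\la\mathcal R,\psi\ra|\le C\eps\|g\|\big(\|\psi\|+\|x\psi'\|\big).
\end{equation}
Let $\psi(\tau)=e^{\tau L^*}\Pi^*\om$. Since $\om$ is in the domain of $L^*$, we have $\|\psi\|+\|x\psi_x\|\le Ce^{-2\de\tau}$. Duhamel's formula gives
\[
\la g(\tau),\om\ra=e^{-\de\tau}\zeta(\tau)\la g_*,\om\ra+\la g(0),\psi(\tau)\ra+\int_0^\tau\la\mathcal R(s),\psi(\tau-s)\ra\,ds .
\]
With $\Gamma(\tau)=\max_{s\le\tau}e^{\de s}\|g(s)\|$, it follows that
\[
e^{\de\tau}|\la g,\om\ra|\le C(\bar\zeta+\|g(0)\|+\eps\Gamma).
\]
On the other hand, \eqref{energy} and \eqref{R} give $\frac d{d\tau}\|g\|\le-\frac38\|g\|+C|\la g,\om\ra|$. Hence $\Gamma\le C(\bar\zeta+\|g(0)\|+\eps\Gamma)$, and the last term can be absorbed. This is the first bound in \eqref{diff}. The second follows from \eqref{R} with $\psi=\psi_*$, and \eqref{Xbd} follows from Lemma \ref{lem:high}.
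\end{proof}

Fix $\eps$ small, and let $\eta>0$ satisfy $\eta\ge\sqrt\eps\,\|g(0)\|$. Whenever $|\zeta|=\bar\zeta\ge\eta$, \eqref{diff} gives
\begin{equation}\label{grow}
|\zeta|'>(\de+\mu_*/2)|\zeta| .
\end{equation}
So \eqref{grow} holds from the first time at which $|\zeta|\ge\eta$, and from then on $|\xi(f_1-f_2)|$ grows exponentially.

Call a solution \emph{trapped} if $\|f\|_X\le\eps$ for all $\tau\ge0$. For two trapped solutions such growth is impossible, so $\bar\zeta\le\sqrt\eps\,\|g(0)\|$. In particular,
\begin{equation}\label{cone}
|\xi(f_1(0)-f_2(0))|\le C\sqrt\eps\,\|f_1(0)-f_2(0)\|_X,
\end{equation}
and we may assume $C\sqrt\eps\,(1+\|f_\sharp\|_X)\le1/2$. Taking $f_2=0$ in \eqref{Xbd}, we see that every trapped solution satisfies
\begin{equation}\label{expdec}
\|f(\tau)\|_X\le Ce^{-\de\tau}\|f(0)\|_X .
\end{equation}

\emph{Choice of $a_*$.}
We use a shooting argument. Take $r_0\ll\eps$, $f_1(0)=f_0+af_\sharp$, $f_2=0$ and $\eta=r_0$. As long as $|\zeta|\le r_0$, \eqref{Xbd} gives $\|f_1\|_X\le Cr_0<\eps/2$.

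Let $\mathcal A_\pm$ be the set of $a\in[-r_0,r_0]$ for which $|\zeta|$ reaches $r_0$, with $\zeta=\pm r_0$ at the first such time. These sets are disjoint, and $\pm r_0\in\mathcal A_\pm$. They are relatively open, by \eqref{grow} and continuous dependence. So some $a_*$ belongs to neither, and the corresponding solution is trapped. By \eqref{cone}, $a_*$ is the only trapped value, and it is Lipschitz in $f_0$. If $f_0$ is even and $a=0$, then $\zeta\equiv0$, so $a_*=0$.

If $a\ne a_*$, then $\|f_1\|_X$ reaches $\eps$ at a finite $\tau$. By \eqref{Xbd}, $|\xi(f_1)|\ge\eps/(2C)$ at some time up to then. Since $\xi$ depends only on the odd part, this proves (ii).

\emph{The solution at the singular time.}
Let $a=a_*$. We have $\Lambda W(0)=-\frac1\pi\int_\R q=-m$. By \eqref{scaling} and \eqref{expdec}, $b=e^{-2\tau}$ and $e^{(1+m)\tau}\ell$ has a positive limit. Hence $b/\ell^\nu$ has a positive limit, and $\int_0^\infty(\ell/b)\,d\tau<\infty$. This integral is $T_s$, because $\|\te_y\|_\infty\simeq b/\ell\to\infty$. So $\te$ blows up with profile $W$.

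Since $\Lambda W=-(x(m-h))'$, we have
\[
|\Lambda w(x,\tau)|\le C(|x|^{\nu-1}+e^{-\de\tau}).
\]
Let $\Phi_t$ be the flow of $u$. For a label $z\ne0$, put $r=\Phi_t(z)-y_0(t)$ and $x=r/\ell$. Then $x_\tau=V+U$, so $\frac12\le\frac d{d\tau}\log|x|\le5$. Also
\[
\frac d{d\tau}\log|r|=\frac1x\int_0^x\Lambda w,\qquad\frac d{d\tau}\log\partial_z\Phi_t=\Lambda w(x,\tau).
\]
Suppose $|x|=R$ at time $\tau_0$. Then the total variation of both logarithms on $[\tau_0,\infty)$ is at most
\begin{equation}\label{var}
C(R^{\nu-1}+e^{-\de\tau_0}).
\end{equation}
Taking $\tau_0=0$ shows that $\Phi_t-y_0(t)$ converges in $C^1_{\rm loc}(\R\setminus\{0\})$ to a map with positive derivative. It also shows that $\partial_z\Phi_t\simeq1$ and $|r|\simeq|z|$ for $|z|\ge1$. Thus $\|\te\|_2$ stays bounded, and
\[
\|u\|_\infty\le C\|u\|_2^{2/3}\|u_y\|_\infty^{1/3}\le C(b/\ell)^{1/3}.
\]
This is integrable in $t$, so $y_0(t)$ has a limit $y_*$.

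Now fix $R\ge1$ and let $z\to0$. The time $\tau_0$ at which $|x|=R$ tends to infinity. By \eqref{var} and \eqref{expdec},
\[
|r(T_s)|=R\,\ell(\tau_0)\,e^{O(R^{\nu-1})+o(1)},\qquad\te_*-\te_0(z)=b(\tau_0)\big(W(R)+o(1)\big).
\]
The first relation shows that the limit of $\Phi_t$ is a homeomorphism of $\R$. So $\te(\cdot,t)$ converges uniformly, and the limit is $C^1$ away from $y_*$. Divide the second relation by the $\nu$-th power of the first, and let first $z\to0$ and then $R\to\infty$. This gives \eqref{cusp} with $C_*=C_W\lim b/\ell^\nu$.

Finally let $\te_0\in H^\infty$ and $n\ge1$. Let $J$ be a compact interval of labels with $0\notin J$. The maps $\Phi_t$ are uniformly bi-Lipschitz near $J$, and $A(t)=\|u_y\|_{L^\infty(\Phi_t(J))}$ is integrable on $(0,T_s)$. Moreover,
\[
|\te(y,t)-\te(y',t)|\le C|y-y'|\qquad(y\in\Phi_t(J),\ y'\in\R).
\]
Define
\[
\mathcal N(t)=\sup_B|B|^{n-1/2}\|\partial_y^{n+1}\te\|_{L^2(\Phi_t(B))},
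\]
where $B$ runs over the intervals with $2B\subset J$. The same quantity for $u$ is at most $C(1+\mathcal N)$. To see this, subtract from $\te$ its value at a point of $\Phi_t(B)$ and cut off to $\Phi_t(\frac32B)$. The near part is controlled by the $L^2$ bound for $H$, and the far part by the kernel and the Lipschitz bound above.

The $H^{n+1}$ energy estimate on $\Phi_t(B)$ has no boundary terms, because this interval moves with the flow. With the Gagliardo--Nirenberg inequalities it gives
\[
\mathcal N(t)\le\mathcal N(0)+C\int_0^t(1+A)(1+\mathcal N)\,ds .
\]
So $\mathcal N$ is bounded, and $\te(\cdot,T_s)$ is smooth away from $y_*$. \qed

\subsection{Proof of Theorem \ref{thm:meagre}.}
Suppose \eqref{conv} holds. Then $\tilde w_{xx}(0,t)\to2$, so we may adjust $\tilde b$ to have $\tilde w_{xx}(0,t)=2$. Let $\eta\ll\eps$, and take a rational $t_0<T_s$ with $\|\tilde w-W\|_X<\eta$ on $[t_0,T_s)$. Start the rescaling \eqref{scaling} at $t_0$, with a rational length $\ell_0$ so close to $\tilde\ell(t_0)$ that $\|f(0)\|_X<\eta$.

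We claim that $f$ is trapped. We have $w(x,\tau)=\kappa^{-2}\tilde w(\kappa x,t)$ with $\kappa=\ell/\tilde\ell$, and so $\|w'''\|_2=\kappa^{1/2}\|\tilde w'''\|_2$. While $\|f\|_X\le\eps$, both norms are close to $\|W'''\|_2$, which gives $\frac12\le\kappa\le2$. The odd part of $w$ therefore has $X$-norm at most $C\eta$, and $|\xi(f)|\le C\eta$. Now \eqref{Xbd} improves the bound to $\|f\|_X\le C\eta<\eps/2$. This proves the claim.

Choose $x_1>0$ such that $(W+f)''>0$ on $[-x_1,x_1]$ whenever $\|f\|_X\le\eps$. Let $\ell_0>0$ be rational, let $n\ge1$, and let $J$ be a compact interval with rational endpoints and length at most $x_1\ell_0$. Define $\mathcal S=\mathcal S(\ell_0,n,J)$ as the set of $\te\in H^N$ with a critical point $y_0\in J$ such that $\te''(y_0)\le-1/n$ and the solution rescaled at $(y_0,\ell_0)$ is trapped.

We show that $\mathcal S$ is nowhere dense. Each $\te\in\overline{\mathcal S}$ has exactly one critical point $y_0$ in $J$. The associated initial perturbation $f[\te]\in X$ depends continuously on $\te\in\overline{\mathcal S}$. So \eqref{cone} holds for any two elements of $\overline{\mathcal S}$. For $\te\in\overline{\mathcal S}$ and $b=-\ell_0^2\te''(y_0)/2$, the function
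\[
\te(y)-ab\,f_\sharp\big((y-y_0)/\ell_0\big)
\]
has the same critical point $y_0$, and its perturbation is $f[\te]+af_\sharp$. If it lies in $\overline{\mathcal S}$, then \eqref{cone} gives $|a|\le|a|/2$, so $a=0$. Hence $\overline{\mathcal S}$ has empty interior.

The time-$t_0$ solution map of \eqref{CCF} is a homeomorphism between open subsets of $H^N$. This includes $N=\infty$, since the lifespan does not depend on $N$. The preimage of $\mathcal S$ under this map is therefore nowhere dense. By the claim, countably many such preimages cover all data that blow up with profile $W$. \qed

\begin{remark}
We have not proved that the Poisson profile is unique, and the theorems hold for each one. Its stability among even functions and the range of $\nu$ agree with the stable profile computed in \cite{EF,Wang}. The other two profiles in \cite{Wang} have cusp exponents near $0.38$ and $0.32$.
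\end{remark}

\begin{remark}
Theorem \ref{thm:meagre} does not identify the generic singularity of \eqref{CCF}. It remains open where the odd instability leads, and even whether the first singularity of a generic solution lies at a maximum. Our results also stop at the first singular time. They do not address the expectation in \cite{SV} that vanishing viscosity solutions have square-root cusps at later times.
\end{remark}

\end{document}
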